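\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sph}{\mathbb{P}^{1}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Locally Polynomially Convex Arcs and Jordan Curves with Nontrivial Rational Hull in $\C^{2}$, with Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct two disjoint polynomially convex Cantor sets in $\C^{2}$ whose union is not rationally convex. They lie on an arc which is covered by the interiors of two polynomially convex subarcs and is not rationally convex either. Jordan curves of this kind are dense among all Jordan curves in $\C^{2}$. This answers several questions of Izzo. Two applications follow: $\C^{2}$ contains a Cantor set with nontrivial polynomial hull all of whose proper closed subsets are polynomially convex, and finite $p$-variation forces a locally polynomially convex curve to be rationally convex exactly when $p<2$.\\
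\\
\textbf{Keywords }$\ $Polynomial Convexity $\cdot$ Rational Hull $\cdot$ Jordan Curves $\cdot$ Cantor Sets $\cdot$ $p$-Variation\\
\textbf{Mathematics Subject Classification (2020) }32E20 $\cdot$ 32E30 $\cdot$ 46J10
\end{abstract}

\section{Introduction}

By a classical theorem of Walsh, every continuous function on a planar arc is a uniform limit of polynomials. The same is true on rectifiable arcs in $\C^{N}$, by the work of Stolzenberg \cite{Stolzenberg} and Alexander \cite{Alexander}. It fails for general arcs: Wermer \cite{Wermer} found an arc in $\C^{3}$ which is not polynomially convex, and Rudin \cite{Rudin} found such an arc, and such a Cantor set, in $\C^{2}$. Izzo \cite{Izzo} showed that in $\C^{3}$ the failure can be purely global. He constructed Cantor sets, arcs and Jordan curves which are not even rationally convex, although each is the union of two polynomially convex pieces. The pieces can be taken disjoint for Cantor sets, and overlapping for arcs and curves. He also showed that such Jordan curves are dense in $\C^{N}$ for $N\geqslant3$. In $\C^{2}$ he obtained two polynomially convex Cantor sets with non-rationally convex union, but asked whether they can be disjoint, and he left open the corresponding statements for arcs and curves. We prove that all of these statements hold in $\C^{2}$. The dimension cannot be lowered further, since every compact planar set is rationally convex.

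In \cite{Wermer}, \cite{Rudin} and \cite{Izzo} the hull comes from a continuous map of the Riemann sphere which is holomorphic off an arc or a Cantor set, and we keep this mechanism. The difficulty in $\C^{2}$ is to make the map injective on its singular set while keeping the images of the pieces polynomially convex. For this we use a second example of Wermer, a totally real disc whose boundary also bounds an analytic disc (see \cite{HW}). We replace the totally real disc by a nearby disc which is holomorphic off a Cantor set, and then reattach the analytic disc by solving a nonlinear Cousin problem. Total reality supplies a holomorphic function, defined near the disc, which remains injective after the replacement. Both the injectivity of the map and the convexity of the pieces come from this one function.

The construction has two further consequences.

The first concerns sets which are minimal among those with nontrivial hull, as the unit circle is in the plane. Izzo \cite{Izzo} asked whether a Cantor set in some $\C^{N}$ can be minimal in this sense, and gave an example in the setting of abstract uniform algebras. We obtain such a Cantor set in $\C^{2}$.

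The second concerns regularity. By using a theorem of Uy \cite{Uy} on Lipschitz holomorphic functions, we make our curves have finite $2$-variation. This is the best possible exponent. It may be compared with a result of Izzo and Stout \cite{IS}, according to which every rectifiable Jordan curve close enough to a polynomially convex Jordan curve is polynomially convex. Our examples show that in every dimension $N\geqslant2$ this fails for locally polynomially convex curves of finite $2$-variation.

In what follows an arc is a homeomorphic image of $[0,1]$, and we use the same symbol for an arc or a Jordan curve and for a parametrization of it.

\section{Locally Polynomially Convex Arcs and Jordan Curves with Nontrivial Rational Hull}

This section contains our two main results, one for arcs and Cantor sets and one for Jordan curves. We begin with notation.

For a compact set $X\subset\C^{N}$, the polynomial hull and the rational hull are
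\begin{align*}
\widehat{X} & =\{x\in\C^{N}:\ |f(x)|\leqslant\max_{X}|f|\text{ for every polynomial }f\},\\
h_{r}(X) & =\{x\in\C^{N}:\ f(x)\in f(X)\text{ for every polynomial }f\}.
\end{align*}
Thus $X\subset h_{r}(X)\subset\widehat{X}$. The set $X$ is polynomially convex if $\widehat{X}=X$, and rationally convex if $h_{r}(X)=X$. It is locally polynomially convex if each of its points has a polynomially convex compact neighborhood in $X$. We write $P(X)$ for the closure in $C(X)$ of the polynomials, and $R(X)$ for the closure of the rational functions whose denominators do not vanish on $X$. A path $\gamma$ has finite $p$-variation if the sums $\sum_{i}|\gamma_{t_{i+1}}-\gamma_{t_{i}}|^{p}$ are bounded over all partitions. For a continuous path this is equivalent to having a $\frac{1}{p}$-H\"older reparametrization. The open unit disc is $\D$ and the Riemann sphere is $\Sph$.

The following classical facts will be used (see \cite{Gamelin}, \cite{Stout}).
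\begin{itemize}
\item If $P(X)=C(X)$, then $X$ is polynomially convex and $P(E)=C(E)$ for every closed $E\subset X$. If $R(X)=C(X)$, then $X$ is rationally convex.
\item (Walsh) If $X$ is a compact subset of an arc in $\C$, then $P(X)=C(X)$.
\item (Oka--Weil) A function holomorphic near $\widehat{X}$ restricts to an element of $P(X)$. A function holomorphic near $h_{r}(X)$ restricts to an element of $R(X)$.
\end{itemize}

Our test for convexity is the second part of the next lemma. The first part shows that the test is stable under perturbation.

\begin{lem}\label{test}
Let $\Omega\subset\C^{N}$ be open.

(1) If $X$ is compact and $\widehat{X}\subset\Omega$, then $X$ has a neighborhood all of whose compact subsets $Y$ satisfy $\widehat{Y}\subset\Omega$.

(2) Let $\Lambda\subset\Omega$ be an arc, and suppose that some holomorphic function $S:\Omega\rightarrow\C$ is injective on $\Lambda$. Then for every closed set $E\subset\Lambda$,
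\[
\widehat{E}\subset\Omega\iff P(E)=C(E)\iff\widehat{E}=E.
\]

Both parts remain true with rational hulls in place of polynomial hulls and $R(E)$ in place of $P(E)$.
\end{lem}
\begin{proof}
(1) Let $X_{n}$ be the closed $\frac{1}{n}$-neighborhood of $X$. If the claim fails, there are points $x_{n}\in\widehat{X_{n}}\setminus\Omega$, and a subsequence converges to some $x\notin\Omega$. Passing to the limit in $|f(x_{n})|\leqslant\max_{X_{n}}|f|$ gives $x\in\widehat{X}$, a contradiction. In the rational case one passes to the limit in $f(x_{n})\in f(X_{n})$.

(2) Suppose that $\widehat{E}\subset\Omega$. Then $S|_{E}\in P(E)$ by the Oka--Weil theorem. Since $S$ maps $E$ homeomorphically onto a compact subset of the planar arc $S(\Lambda)$, Walsh's theorem shows that the polynomials in $S$ are dense in $C(E)$. Hence $P(E)=C(E)$. This implies $\widehat{E}=E$, which in turn implies $\widehat{E}\subset\Omega$. The rational case is identical.
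\end{proof}

Our first main result is the following.

\begin{thm}\label{arc}
There exist an arc $\Lambda\subset\C^{2}$ of finite $2$-variation, two proper subarcs $\Lambda_{1},\Lambda_{2}$ whose relative interiors cover $\Lambda$, and Cantor sets $K_{1}\subset\Lambda_{1}\setminus\Lambda_{2}$ and $K_{2}\subset\Lambda_{2}\setminus\Lambda_{1}$, such that

(1) $P(\Lambda_{j})=C(\Lambda_{j})$ for $j=1,2$;

(2) $h_{r}(K_{1}\cup K_{2})\setminus\Lambda$ contains the image of a nonconstant holomorphic map of a disc;

(3) some function holomorphic on a neighborhood of $\Lambda$ is injective on $\Lambda$.

In particular, $K_{1}$ and $K_{2}$ are disjoint polynomially convex Cantor sets whose union is not rationally convex. The closures of $\Lambda_{1}\setminus\Lambda_{2}$ and $\Lambda_{2}\setminus\Lambda_{1}$ are disjoint polynomially convex arcs whose union is not rationally convex. The arc $\Lambda$ is locally polynomially convex but not rationally convex.
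\end{thm}

Three lemmas are needed. The first two concern Wermer's totally real disc, which we now describe. Put
\[
m(x)=(x-1)(x+1+i),\qquad q(x)=x\,m(x)=(x^{3}-x)+i(x^{2}-x).
\]
The derivative $q'(x)=(3x^{2}-1)+i(2x-1)$ has no real zero. Moreover $q$ is injective on $(0,1]$, because $q(1)=0$, while for $0<x<1$ we have $\operatorname{Im}q(x)\neq0$ and $\operatorname{Re}q(x)/\operatorname{Im}q(x)=x+1$. Define a polynomial map of $\C^{2}$ by
\[
\Phi(s,t)=\left(t,\ \psi(s,t)\right),\qquad\psi(s,t)=s\,m(st),
\]
and denote the coordinates in the target by $(z,w)$. Since
\begin{equation}\label{derivative}
\frac{\partial\psi}{\partial s}(s,t)=q'(st),
\end{equation}
the Jacobian determinant of $\Phi$ is $-q'(st)$. So $\Phi$ is a local biholomorphism at every point of the compact set $\Delta=\{(s,\bar{s}):\ |s|\leqslant1\}$. It is also injective on $\Delta$. It therefore maps some open neighborhood $U$ of $\Delta$ biholomorphically onto an open set $\Omega$. Let $S:\Omega\rightarrow\C$ be the first component of the inverse map, so that
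\begin{equation}\label{inverse}
S(\Phi(s,t))=s\qquad\text{for }(s,t)\in U.
\end{equation}
Finally, for $s\in\C$ set
\[
u_{0}(s)=\begin{cases}
\bar{s}, & |s|\leqslant1;\\
1/s, & |s|\geqslant1,
\end{cases}\qquad F_{0}(s)=\Phi(s,u_{0}(s)).
\]
The set $F_{0}(\overline{\D})=\Phi(\Delta)\subset\Omega$ is Wermer's disc. For $|s|\geqslant1$ we have $F_{0}(s)=(1/s,0)$, which parametrizes the analytic disc attached to it.

Although Wermer's disc is not polynomially convex, it becomes so when it is slit along a radius. Let $I=[0,1]\subset\C$.

\begin{lem}\label{pieces}
There exists $\delta\in(0,\frac{1}{4})$ such that the sets
\[
D_{1}=\{s\in\overline{\D}:\ \dist(s,I)\leqslant2\delta\},\qquad D_{2}=\{s\in\overline{\D}:\ \dist(s,I)\geqslant\delta\}
\]
satisfy $\widehat{F_{0}(D_{j})}\subset\Omega$ for $j=1,2$.
\end{lem}
\begin{proof}
The coordinate $z$ is real and injective on $F_{0}(I)$. By the Weierstrass theorem $P(F_{0}(I))=C(F_{0}(I))$, so $F_{0}(I)$ is a polynomially convex subset of $\Omega$. Lemma \ref{test}(1) gives the claim for $D_{1}$ when $\delta$ is small. Fix such a $\delta$.

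Since $F_{0}$ is injective on $D_{2}$, we may regard $P(F_{0}(D_{2}))$ as a closed subalgebra $A$ of $C(D_{2})$. It is enough to show that $A=C(D_{2})$. The algebra $A$ contains $z=\bar{s}$ and $zw=q(|s|^{2})$. On $D_{2}$ we have $|s|^{2}\in[\delta^{2},1]$, and $q$ maps this interval homeomorphically onto a planar arc. Applying Walsh's theorem to $q^{-1}$ on that arc shows that $|s|^{2}\in A$. Hence $A$ contains every continuous function of $|s|$.

For each $r\in[\delta,1]$, the set $D_{2}\cap\{|s|=r\}$ misses the point $r$, so it lies in a circular arc. By Walsh's theorem the polynomials in $\bar{s}$ are dense in the continuous functions on it. Given $g\in C(D_{2})$ and $\varepsilon>0$, we can therefore find for each $r$ an element of $A$ which is within $\varepsilon$ of $g$ at all $s\in D_{2}$ with $|s|$ close to $r$. Combining finitely many of these elements by a partition of unity in the variable $|s|$ gives an element of $A$ within $\varepsilon$ of $g$ on $D_{2}$.
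\end{proof}

The next lemma is the central step. It says that when $u_{0}$ is replaced by a nearby function which is holomorphic off a Cantor set, a small holomorphic correction of the other variable is enough to close up the sphere again. The correction is found by the usual method of splitting a Laurent series and applying the implicit function theorem. The last assertion is Wermer's observation from \cite{Wermer}.

\begin{lem}\label{gluing}
Let $J_{n}\subset\D$ be Cantor sets. Let $u_{n}:\Sph\rightarrow\C$ be continuous functions, holomorphic off $J_{n}$ and vanishing at $\infty$, which converge to $u_{0}$ uniformly on $\C$. Then for all large $n$ there is a continuous map $F_{n}=(u_{n},w_{n}):\Sph\rightarrow\C^{2}$, holomorphic off $J_{n}$, such that
\begin{equation}\label{form}
F_{n}(s)=\Phi\left(s+a_{n}(s),\,u_{n}(s)\right)\qquad\text{for }|s|\leqslant2.
\end{equation}
Here $a_{n}$ is continuous on $\{|s|\leqslant2\}$, holomorphic in the interior, and tends to $0$ uniformly as $n\rightarrow\infty$. Furthermore,
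\begin{equation}\label{hull}
F_{n}(\Sph)\subset h_{r}(F_{n}(J_{n})).
\end{equation}
\end{lem}
\begin{proof}
Let $\mathcal{W}$ be the Banach algebra of functions $\sum_{k\in\mathbb{Z}}c_{k}s^{k}$ on the circle $\{|s|=2\}$ for which the norm $\sum_{k}|c_{k}|2^{k}$ is finite. Let $\mathcal{W}_{+}$ be the subspace where $c_{k}=0$ for all $k<0$, and let $\Pi:\mathcal{W}\rightarrow\mathcal{W}_{+}$ delete the terms with $k<0$. The map
\[
\mathcal{N}:\mathcal{W}_{+}\times\mathcal{W}\rightarrow\mathcal{W}_{+},\qquad\mathcal{N}(a,u)=\Pi\left[\psi(s+a,u)\right],
\]
is a continuous polynomial map. Since $m(1)=0$, we have $\mathcal{N}(0,1/s)=0$. By (\ref{derivative}), the partial derivative of $\mathcal{N}$ with respect to $a$ at $(0,1/s)$ is multiplication by $q'(1)=2+i$. This is an isomorphism of $\mathcal{W}_{+}$.

On $\{|s|>1\}$ we can write $u_{n}-1/s=\sum_{k\geqslant1}c_{-k}s^{-k}$, and Cauchy's estimates give $|c_{-k}|\leqslant\sup|u_{n}-u_{0}|$. Thus $u_{n}\rightarrow1/s$ in $\mathcal{W}$. By the implicit function theorem, for large $n$ there are $a_{n}\in\mathcal{W}_{+}$ with $\mathcal{N}(a_{n},u_{n})=0$ and $a_{n}\rightarrow0$ in $\mathcal{W}$. Their power series extend them to $\{|s|\leqslant2\}$, with the stated properties.

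Define $w_{n}=\psi(s+a_{n},u_{n})$ on $\{|s|\leqslant2\}$. On the boundary circle $w_{n}$ is an absolutely convergent series in negative powers of $s$, and we use this series to define $w_{n}$ on the rest of $\Sph$. Then $w_{n}$ is continuous, and it is holomorphic off $J_{n}\cup\{|s|=2\}$. By Morera's theorem it is holomorphic across the circle as well. This gives $F_{n}$ and (\ref{form}).

To prove (\ref{hull}), let $s_{0}\in\Sph$, let $f$ be a polynomial, and set $g=f\circ F_{n}-f(F_{n}(s_{0}))$. Suppose that $g$ has no zero on $J_{n}$. Its zero set is then a nonempty compact subset of the connected open set $\Sph\setminus J_{n}$, on which $g$ is holomorphic. So $g$ has finitely many zeros, each of positive local degree. It follows that $g:\Sph\rightarrow\Sph$ has positive degree, which is impossible because $g$ omits $\infty$. Hence $f(F_{n}(s_{0}))\in f(F_{n}(J_{n}))$.
\end{proof}

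The third lemma is responsible only for the regularity of $\Lambda$. It is a version of Osgood's arc of positive area \cite{Osgood}, with the squares arranged as in Hilbert's curve.

\begin{lem}\label{osgood}
There is a $\frac{1}{2}$-H\"older arc in $[0,1]^{2}$, from $(0,0)$ to $(1,0)$, which contains a Cantor set of positive area.
\end{lem}
\begin{proof}
Call a closed square marked if two adjacent corners are designated as its entrance and its exit. Mark $[0,1]^{2}$ by $(0,0)$ and $(1,0)$. For $0<\lambda<\frac{1}{2}$, take its four corner squares of side $\lambda$ in the order lower left, upper left, upper right, lower right, and mark them by
\begin{gather*}
(0,0)\to(0,\lambda),\qquad(0,1-\lambda)\to(\lambda,1-\lambda),\\
(1-\lambda,1-\lambda)\to(1,1-\lambda),\qquad(1,\lambda)\to(1,0).
\end{gather*}
Join each of the first three exits to the next entrance by a segment, which we call a link. The three links have length $1-2\lambda$, are disjoint, and meet the four squares only at their endpoints. By similarity this rule applies to any marked square.

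Iterate the rule so that the $4^{n}$ squares of level $n\geqslant0$ have side $\ell_{n}=2^{-n-1}(1+2^{-n})$. The links created inside a square of level $n$ have length $g_{n}=\ell_{n}-2\ell_{n+1}=4^{-n-1}$. The points which lie in a square of every level form a Cantor set, of area $\lim4^{n}\ell_{n}^{2}=\frac{1}{4}$.

Set
\[
T_{n}=4^{-n}+3\sum_{k\geqslant n}4^{k-n}g_{k}^{2},
\]
so that $T_{n}=4T_{n+1}+3g_{n}^{2}$ and $T_{n}\rightarrow0$. Assign the time interval $[0,T_{0}]$ to the unit square. Inductively, divide the interval of each square of level $n$ among its four subsquares and three links, in their natural order, giving length $T_{n+1}$ to each subsquare and length $g_{n}^{2}$ to each link. Let $\eta$ traverse each link at constant speed during its interval. At a time which lies in the intervals of a nested sequence of squares, let $\eta$ be the common point of these squares. Squares of equal level are disjoint, and a link without its endpoints meets neither the Cantor set nor another link. Hence $\eta$ is injective.

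Let $a<b$. If $[a,b]$ contains no interval of a square, then it lies in the interval of a link, of length $g$ say. In that case $b-a\leqslant g^{2}$, so
\[
|\eta_{b}-\eta_{a}|=\frac{b-a}{g}\leqslant(b-a)^{1/2}.
\]
Otherwise let $n$ be the least level of a square whose interval lies in $[a,b]$, so that $b-a\geqslant4^{-n}$. If $n=0$, then $|\eta_{b}-\eta_{a}|=1\leqslant(b-a)^{1/2}$. If $n\geqslant1$, then $[a,b]$ is covered by the intervals of two consecutive squares of level $n-1$ and of the link between them. Since $\ell_{n-1}\leqslant2^{1-n}$, we obtain
\[
|\eta_{b}-\eta_{a}|\leqslant2\sqrt{2}\,\ell_{n-1}+(b-a)^{1/2}\leqslant7(b-a)^{1/2}.\qedhere
\]
\end{proof}

We can now assemble the proof of Theorem \ref{arc}. We spread many small copies of the above Cantor set evenly over $\D$, and approximate $u_{0}$ by a Lipschitz function which is holomorphic off these copies. Lemma \ref{gluing} turns this function into a map $F$ close to $F_{0}$. The arc $\Lambda$ is the image under $F$ of a planar arc which visits first the copies near the radius $I$ and then all the others.

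\begin{proof}[Proof of Theorem \ref{arc}]
Let $\delta,D_{1},D_{2}$ be as in Lemma \ref{pieces}, and put
\[
G_{1}=\{s\in\D:\ \dist(s,I)<\tfrac{3}{2}\delta\},\qquad G_{2}=\{s\in\D:\ \dist(s,I)>\tfrac{3}{2}\delta\}.
\]
These are disjoint open sets with $G_{j}\subset D_{j}$, and they cover $\D$ up to a set of area zero. Both are connected. Indeed, $G_{1}$ is convex, and each point of $G_{2}$ can be moved within $G_{2}$ to the interval $(-1,-\frac{3}{2}\delta)$ along a circle centered at $0$.

\textit{Step 1: approximation of $u_{0}$.} Scale the arc of Lemma \ref{osgood} into the square $[\frac{1}{4},\frac{3}{4}]^{2}\subset\C$. Call the resulting arc $\eta$, and its Cantor set $J^{*}$. Uy's theorem \cite{Uy} states that for every compact planar set of positive area there is a nonconstant bounded Lipschitz function on $\C$ which is holomorphic off that set. Take such a function for $J^{*}$, and subtract its value at $\infty$. Since $\C\setminus J^{*}$ is connected and dense, the result vanishes at $\infty$ to some finite order $k\geqslant1$. Multiplying by $s^{k-1}$ and by a constant, we get a Lipschitz function $v$ on $\C$, holomorphic off $J^{*}$, with
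\[
v(s)=\frac{1}{\pi s}+O(|s|^{-2})\qquad\text{as }s\rightarrow\infty.
\]
The function $h=\partial v/\partial\bar{s}$ is bounded and supported on $J^{*}$. Write
\[
\mathcal{C}h(s)=\frac{1}{\pi}\int\frac{h(\zeta)}{s-\zeta}\,\mathrm{d}A(\zeta)
\]
for its Cauchy transform. Then $v=\mathcal{C}h$ by Weyl's lemma and Liouville's theorem, and comparing the two sides at $\infty$ gives $\int h\,\mathrm{d}A=1$.

For large $n$, let $B_{n}$ be the finite set of points $b\in\frac{1}{n}(\mathbb{Z}+i\mathbb{Z})$ for which the square $b+[0,\frac{1}{n}]^{2}$ lies in $G_{1}$ or in $G_{2}$. Define
\begin{gather*}
J_{n}=\bigcup_{b\in B_{n}}\left(b+\tfrac{1}{n}J^{*}\right),\qquad h_{n}(s)=\sum_{b\in B_{n}}h(n(s-b)),\\
u_{n}(s)=\mathcal{C}h_{n}(s)=\frac{1}{n}\sum_{b\in B_{n}}v(n(s-b)).
\end{gather*}
Then $J_{n}\subset\D$ is a Cantor set, and $u_{n}$ is Lipschitz, holomorphic off $J_{n}$, and zero at $\infty$. The functions $h_{n}$ are uniformly bounded. They have mean $1$ on each chosen square and vanish elsewhere, and the area of the part of $\D$ not covered by these squares tends to $0$. Therefore $h_{n}\rightarrow1$ in the weak$^{*}$ topology of $L^{\infty}(\D)$. The kernel $\zeta\mapsto(s-\zeta)^{-1}$ depends continuously on $s\in\Sph$ as an element of $L^{1}(\D)$, so these kernels form a compact set. Consequently $u_{n}$ converges uniformly to $\mathcal{C}\mathbf{1}_{\D}=u_{0}$.

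\textit{Step 2: choice of the map.} Let $F_{n}$ and $a_{n}$ be given by Lemma \ref{gluing}. By (\ref{form}), $F_{n}\rightarrow F_{0}$ uniformly on $\{|s|\leqslant2\}$. We claim that for all large $n$:
\begin{enumerate}
\item[(a)] $F_{n}(\overline{\D})\subset\Omega$, and $S\circ F_{n}$ is injective on $\overline{\D}$;
\item[(b)] $\widehat{F_{n}(D_{j})}\subset\Omega$ for $j=1,2$;
\item[(c)] $F_{n}(\frac{3}{2})\notin F_{n}(\overline{\D})$ and $u_{n}(\frac{3}{2})\neq0$.
\end{enumerate}
For large $n$ the point $(s+a_{n}(s),u_{n}(s))$ lies in $U$ for every $s\in\overline{\D}$. So $F_{n}(\overline{\D})\subset\Omega$, and (\ref{inverse}) gives $S(F_{n}(s))=s+a_{n}(s)$ on $\overline{\D}$. By Cauchy's estimates $|a_{n}'|\leqslant\frac{1}{2}$ on $\overline{\D}$ for large $n$, and this proves (a). Assertion (b) follows from Lemma \ref{pieces} and Lemma \ref{test}(1). For (c), note that $F_{0}(\frac{3}{2})=(\frac{2}{3},0)$. The only point of $F_{0}(\overline{\D})$ with $z=\frac{2}{3}$ has $w=\frac{2}{3}m(\frac{4}{9})\neq0$. So $F_{0}(\frac{3}{2})\notin F_{0}(\overline{\D})$, and (c) follows by uniform convergence.

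Fix such an $n$, and write $F=F_{n}$ and $J=J_{n}$. We also take $n$ so large that $J$ meets both $G_{1}$ and $G_{2}$. By (a) and (\ref{form}), $F$ is injective and Lipschitz on $\overline{\D}$.

\textit{Step 3: the arc.} The point $e=\frac{1}{4}+\frac{3}{2}\delta i$ lies on a horizontal segment common to $\partial G_{1}$ and $\partial G_{2}$. Each copy $b+\frac{1}{n}\eta$, $b\in B_{n}$, lies in the closed square $b+\frac{1}{n}[\frac{1}{4},\frac{3}{4}]^{2}$ and joins two of its corners. These finitely many squares are pairwise disjoint.

For $j=1,2$, list the squares lying in $G_{j}$. Join $e$ to the entrance of the first square, the exit of the first square to the entrance of the second, and so on. Use disjoint simple polygonal paths which, apart from their endpoints, lie in $G_{j}$ and avoid all the squares. The paths can be chosen one after another. Indeed, at each stage the paths already drawn link some of the squares into a chain which meets $\partial G_{j}$ only at $e$, and so the complement in $G_{j}$ of these paths and of all the squares is connected.

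Together with the copies of $\eta$, the paths form an arc $\alpha_{j}\subset G_{j}\cup\{e\}$ which starts at $e$ and contains $J\cap G_{j}$. Then $\alpha=\alpha_{1}\cup\alpha_{2}$ is an arc of finite $2$-variation. The point $e$ is interior to $D_{1}\cap D_{2}$ and is not in $J$. Choose a subarc $\alpha_{0}\subset(D_{1}\cap D_{2})\setminus J$ of $\alpha$ which contains $e$ in its relative interior and contains neither endpoint of $\alpha$. Define
\[
\Lambda=F(\alpha),\qquad\Lambda_{j}=F(\alpha_{j}\cup\alpha_{0}),\qquad K_{j}=F(J\cap G_{j}).
\]
Because $F$ is injective and Lipschitz on $\overline{\D}$, the set $\Lambda$ is an arc of finite $2$-variation, and $\Lambda_{j}$ and $K_{j}$ are situated in it as the theorem requires.

By (a), $\Lambda\subset\Omega$ and $S$ is injective on $\Lambda$, which is (3). Since $\Lambda_{j}\subset F(D_{j})$, assertion (b) and Lemma \ref{test}(2) give (1). Finally, $K_{1}\cup K_{2}=F(J)$, so $h_{r}(K_{1}\cup K_{2})$ contains $F(\Sph)$ by (\ref{hull}). By (c), $F$ maps a small disc centered at $\frac{3}{2}$ holomorphically into the complement of $\Lambda$. It is nonconstant on this disc, because $u_{n}$ is holomorphic on $\{|s|>1\}$, vanishes at $\infty$, and does not vanish at $\frac{3}{2}$. This proves (2).
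\end{proof}

Our second main result places a small copy of $\Lambda$ on an arbitrary Jordan curve. For $N\geqslant3$, and without assertion (4) and the prescribed points, it is due to Izzo \cite{Izzo}.

\begin{thm}\label{curve}
Let $N\geqslant2$, let $\gamma:[0,1]\rightarrow\C^{N}$ be a Jordan curve, and let $0<\tau_{1}<\cdots<\tau_{k}<1$. For every $\varepsilon>0$ there is a Jordan curve $\sigma:[0,1]\rightarrow\C^{N}$ such that

(1) $\sup_{t}|\sigma_{t}-\gamma_{t}|<\varepsilon$, and $\sigma_{\tau_{i}}=\gamma_{\tau_{i}}$ for $i=1,\ldots,k$;

(2) $\sigma$ is covered by the relative interiors of two subarcs $\sigma^{1},\sigma^{2}$ with $P(\sigma^{j})=C(\sigma^{j})$;

(3) $\sigma$ is not rationally convex;

(4) $\sigma$ has finite $2$-variation.
\end{thm}

The proof uses two published results. The first, due to Boedihardjo and Geng \cite[Theorem 2.2]{BG}, says that there are partitions of $[0,1]$ of arbitrarily small mesh, containing $\tau_{1},\ldots,\tau_{k}$, over which the piecewise linear interpolation of $\gamma$ is a Jordan curve. The second is due to Stolzenberg \cite{Stolzenberg}. Let $X\subset\C^{N}$ be polynomially convex, and let $\Gamma$ be a finite union of smooth compact curves. Then every continuous function on $X\cup\Gamma$ whose restriction to $X$ lies in $P(X)$ belongs to $R(X\cup\Gamma)$. If moreover the restriction map $\check{H}^{1}(X\cup\Gamma;\mathbb{Z})\rightarrow\check{H}^{1}(X;\mathbb{Z})$ is injective, then $X\cup\Gamma$ is polynomially convex.

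We also need a general position statement.

\begin{lem}\label{position}
Let $N\geqslant2$, let $Z\subset\C^{N}$ be a compact set of Hausdorff dimension at most $2$, and let $x,x'$ be distinct points of $Z$. For almost every $y\in\C^{N}$, the union of the segments $[x,y]$ and $[y,x']$ is an arc which meets $Z$ only at $x$ and $x'$.
\end{lem}
\begin{proof}
The union of the real lines joining $x$ to the other points of $Z$ is a locally Lipschitz image of $Z\times\mathbb{R}$. It has Hausdorff dimension at most $3<2N$, so it is a null set. The same holds for $x'$. Any $y$ outside these two null sets has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curve}]
Choose a piecewise linear interpolation $\rho$ of $\gamma$ which is a Jordan curve, has $\tau_{1},\ldots,\tau_{k}$ among its partition points, and satisfies $\sup_{t}|\rho_{t}-\gamma_{t}|<\frac{\varepsilon}{2}$. Take $[a,b]$ in the interior of one partition interval, so short that $\rho([a,b])$ lies in an open ball $B$ of diameter less than $\frac{\varepsilon}{2}$.

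The conclusions of Theorem \ref{arc} are preserved by the inclusion $\C^{2}\subset\C^{N}$, by dilations and by translations. We may therefore assume that $\Lambda\subset B\setminus\rho$. Since $\Lambda$ has finite $2$-variation, its Hausdorff dimension is at most $2$. By Lemma \ref{position} with $Z=\rho\cup\Lambda$, we can join $\rho_{a}$ to the endpoint of $\Lambda$ lying in $\Lambda_{1}$ by a polygonal arc in $B$ which meets $Z$ only at its ends. After adding this arc to $Z$, we join the other endpoint of $\Lambda$ to $\rho_{b}$ in the same way.

Let $\sigma$ agree with $\rho$ outside $[a,b]$. On $[a,b]$ let it run through the first polygonal arc, then $\Lambda$, and then the second polygonal arc. This is a Jordan curve satisfying (1) and (4).

We have $\sigma=\Lambda\cup\beta$, where $\beta$ is a polygonal arc with the same endpoints as $\Lambda$. Let $\sigma^{j}$ be the union of $\Lambda_{j}$ and the two thirds of $\beta$ adjacent to it. These are arcs whose relative interiors cover $\sigma$. Since $P(\Lambda_{j})=C(\Lambda_{j})$ and $\check{H}^{1}(\sigma^{j};\mathbb{Z})=0$, Stolzenberg's theorem shows that $R(\sigma^{j})=C(\sigma^{j})$ and that $\sigma^{j}$ is polynomially convex. By the Oka--Weil theorem $P(\sigma^{j})=R(\sigma^{j})$, which gives (2).

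By Theorem \ref{arc}(2), the set $h_{r}(\sigma)\setminus\Lambda$ contains a nonconstant holomorphic image of a disc. Such an image has positive area, so it is not contained in $\beta$. Hence $h_{r}(\sigma)\neq\sigma$, which is (3).
\end{proof}

\begin{rem}
By Theorem \ref{arc}(3) and Walsh's theorem, every continuous function on $\Lambda$ is a uniform limit of functions holomorphic on one fixed neighborhood of $\Lambda$. Nevertheless $R(\Lambda)\neq C(\Lambda)$.
\end{rem}

\section{Applications}

We now turn to the two consequences announced in the introduction. Throughout, $\Lambda$, $K_{1}$ and $K_{2}$ are the sets of Theorem \ref{arc}.

\subsection{Minimal sets with nontrivial hull in $\C^{2}$}

A compact set with nontrivial hull need not contain a minimal one, because a decreasing intersection of sets with nontrivial hull may be polynomially convex. Inside $\Lambda$ this cannot happen: by Lemma \ref{test}, a nontrivial hull always reaches the complement of one fixed neighborhood of $\Lambda$. Part (1) of the next theorem answers the question on minimal non-polynomially convex Cantor sets raised in \cite{Izzo}, in the least possible dimension.

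\begin{thm}\label{minimal}
There exist in $\C^{2}$:

(1) a Cantor set $K$ which is not polynomially convex, such that $P(E)=C(E)$ for every proper closed subset $E$ of $K$;

(2) a Cantor set $K'$ which is not rationally convex, such that $R(E)=C(E)$ for every proper closed subset $E$ of $K'$;

(3) an arc of finite $2$-variation which is not polynomially convex, such that $P(E)=C(E)$ for every proper subarc $E$.
\end{thm}
\begin{proof}
Let $\Omega\supset\Lambda$ be an open set carrying a holomorphic function which is injective on $\Lambda$, as in Theorem \ref{arc}(3).

(1) Let $\mathcal{F}$ be the family of closed sets $E\subset K_{1}\cup K_{2}$ with $\widehat{E}\not\subset\Omega$. By Lemma \ref{test}(2), these are exactly the closed subsets which are not polynomially convex. In particular $K_{1}\cup K_{2}\in\mathcal{F}$.

Let $X$ be the intersection of a nonempty chain in $\mathcal{F}$. By compactness, every neighborhood of $X$ contains a member of the chain. If we had $\widehat{X}\subset\Omega$, then by Lemma \ref{test}(1) some member would have its hull in $\Omega$, which is false. So $X\in\mathcal{F}$, and Zorn's lemma provides a minimal element $K$ of $\mathcal{F}$. Every proper closed subset $E$ of $K$ has $\widehat{E}\subset\Omega$, and hence $P(E)=C(E)$ by Lemma \ref{test}(2).

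The set $K$ is compact, totally disconnected, and has more than one point. It remains to exclude isolated points. Suppose that $x\in K$ is isolated, so that $E=K\setminus\{x\}$ is compact and polynomially convex. Given $y\notin K$, choose a polynomial $f$ with $f(y)=1>\max_{E}|f|$, and a complex affine function $L$ with $L(y)=1$ and $L(x)=0$. For large $n$ the polynomial $Lf^{n}$ equals $1$ at $y$ and has modulus less than $1$ on $K$. Thus $K$ is polynomially convex, a contradiction.

(2) The rational version of Lemma \ref{test} gives, in the same way, a minimal non-rationally convex closed set $K'\subset K_{1}\cup K_{2}$, and $R(E)=C(E)$ for its proper closed subsets. Suppose that $x\in K'$ is isolated, and let $y\notin K'$. Some polynomial $f$ vanishes at $y$ and nowhere on $K'\setminus\{x\}$. If $f(x)=0$, add to $f$ a small nonzero multiple of a complex affine function which vanishes at $y$ but not at $x$. We obtain a polynomial which vanishes at $y$ and nowhere on $K'$. Thus $K'$ is rationally convex, a contradiction.

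(3) Apply the argument of (1) to the closed connected subsets of $\Lambda$. This family is stable under intersections of chains, and it contains the non-polynomially convex set $\Lambda$. A minimal non-polynomially convex member is not a point, so it is a subarc of $\Lambda$.
\end{proof}

\begin{rem}
The sets $K$ and $K'$ may be different. We do not know whether a Cantor set in $\C^{2}$ can fail to be rationally convex while all its proper closed subsets are polynomially convex. This stronger variant of the question is also mentioned in \cite{Izzo}.
\end{rem}

\subsection{Rational convexity of curves with finite $p$-variation}

The exponent $2$ in Theorems \ref{arc} and \ref{curve} is optimal. The positive half of the following statement is the classical fact that sets of zero area are rationally convex, and we include its short proof.

\begin{thm}\label{threshold}
Let $N\geqslant2$ and $p\geqslant1$. If $p<2$, then every arc and every Jordan curve in $\C^{N}$ with finite $p$-variation is rationally convex. If $p\geqslant2$, then there are locally polynomially convex arcs and Jordan curves in $\C^{N}$ with finite $p$-variation which are not rationally convex, and such Jordan curves are uniformly dense among all Jordan curves.
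\end{thm}
\begin{proof}
Let $p<2$, and let $X$ be the image of a continuous path of finite $p$-variation. The path has a $\frac{1}{p}$-H\"older reparametrization, so each coordinate projection $z_{j}(X)\subset\C$ has Hausdorff dimension at most $p$, and hence area zero. The Hartogs--Rosenthal theorem (see \cite{Gamelin}) states that $R(Y)=C(Y)$ for every compact planar set $Y$ of area zero. It follows that $\bar{z}_{j}\in R(X)$ for every $j$. By the Stone--Weierstrass theorem $R(X)=C(X)$, so $X$ is rationally convex.

If $p\geqslant2$, then finite $2$-variation implies finite $p$-variation, and the assertions follow from Theorems \ref{arc} and \ref{curve}.
\end{proof}

\begin{rem}
The same argument shows that the Cantor set $K_{1}\cup K_{2}$ is as small as possible in the sense of Hausdorff measure. It is a Lipschitz image of a compact planar set, so its two-dimensional Hausdorff measure is finite. If this measure were zero, the set would be rationally convex.
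\end{rem}

\end{document}
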